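# A data-processing proof of the sum capacity of MIMO interference channels in the low interference regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Annapureddy and Veeravalli gave conditions under which Gaussian inputs, with interference treated as noise, achieve the sum capacity of the two-user Gaussian MIMO interference channel. We give a short proof of their theorem. The sum of a code's two mutual informations equals a tangent plane of the Gaussian sum rate minus a combination of four relative entropies. Data processing shows that this combination is nonnegative. The proof needs no worst-case noise lemma, no concavity of a genie-aided rate and no Lagrange multipliers. We also derive their MISO and SIMO theorems from a single lemma about two vectors, which explains why the two thresholds coincide.

## 1. Statements and prior work

Throughout, $\{i,j\}=\{1,2\}$, matrices are real and logarithms are natural. The channel is

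$$Y_i=H_{ii}X_i+T_i,\qquad T_i=H_{ij}X_j+Z_i,$$

where $Z_i\sim\mathcal N(0,I)$ is i.i.d. in time and user $i$ has average power at most $P_i$. Thus $T_i$ is the interference plus noise at receiver $i$.

Let $\mathcal Q$ be the convex set of pairs $Q=(Q_1,Q_2)$ with $Q_i\succeq0$ and $\operatorname{tr}Q_i\le P_i$. Put

$$N_i(Q)=I+H_{ij}Q_jH_{ij}^\top,\qquad K_i(Q)=N_i(Q)+H_{ii}Q_iH_{ii}^\top .$$

Gaussian inputs with covariances $Q$, with interference treated as noise, achieve the sum rate

$$R(Q)=\tfrac12\sum_i\big[\log\det K_i(Q)-\log\det N_i(Q)\big].$$

For a fixed $Q^*\in\mathcal Q$, write $N_i^*=N_i(Q^*)$. The main theorem is the following.

**Theorem A** ([1, Theorem 1]). *Let $Q^*$ be a local maximizer of $R$ on $\mathcal Q$ with $Q_1^*,Q_2^*$ of full rank. Suppose there are matrices $A_i$ and $\Sigma_i\succ0$ such that, for $i=1,2$,*

$$\Sigma_j\preceq I-A_i\Sigma_i^{-1}A_i^\top,\qquad \big(A_i^\top (N_i^*)^{-1}H_{ii}-H_{ji}\big)Q_i^*=0 .$$

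*Then the sum capacity is $C_{\rm sum}=R(Q^*)$.*

The other two theorems of [1] concern symmetric channels with $P_1=P_2=P>0$. Let $c,d$ be unit vectors at angle $\theta\in[0,\pi/2]$, and let $g=\gamma c$. (The cross gain $\gamma$ is called $h$ in [1].) The MISO channel has $H_{ii}=d^\top$ and $H_{ij}=g^\top$. The SIMO channel has $H_{ii}=d$ and $H_{ij}=g$.

**Theorem B** ([1, Theorems 2 and 3]). *Suppose that*

$$\gamma^2\le\sin^2\theta+\Big(\frac{\cos\theta}{1+\gamma^2P}-|\gamma|\Big)_+^2 .\tag{1}$$

*Then both the MISO and the SIMO channel have*

$$C_{\rm sum}=\log\Big(1+\frac{P\cos^2\theta}{1+\gamma^2P}+P\sin^2\theta\Big).$$

*This rate is achieved by Gaussian inputs, beamforming along $(I+Pgg^\top)^{-1}d$, and treating interference as noise.*

The left side of (1) increases with $|\gamma|$ and the right side is nonincreasing. So (1) is the threshold condition $|\gamma|\le h_0(\theta,P)$ of [1], with its endpoint included.

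### Previous proofs

The scalar case is due to Shang, Kramer and Chen [2], Motahari and Khandani [3], and Annapureddy and Veeravalli [4], who refined the genie of Etkin, Tse and Wang [5]. Shang, Chen, Kramer and Poor [6] treated MIMO channels under a condition imposed at every feasible covariance pair. After [1], Shang and Poor [7] extended Theorem A to singular covariances. Recently Qu et al. [8] combined the genie method with relative-entropy estimates for finite-alphabet channels.

The proofs of Theorem A that I know, those in [1] and [7], share one plan:

1. Bound the capacity by the maximum of a genie-aided Gaussian rate. This uses a conditional maximum-entropy lemma and the worst-case noise lemma [9].
2. Prove that the genie-aided rate is concave in $Q$.
3. Show that it equals $R$ at $Q^*$.
4. Compare Karush–Kuhn–Tucker systems to show that $Q^*$ maximizes it.

For the MISO channel, [1] adds explicit genie parameters, four algebraic claims, an eigenvector lemma and a two-case estimate. For the SIMO channel it proves a second genie lemma and carries out a separate elimination of parameters.

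### What is new

The contribution is the proofs. Earlier arguments compare a code with Gaussian inputs having the code's own covariance, which leaves an optimization problem to solve. We compare every code with Gaussian inputs of the fixed covariance $Q^*$. The resulting bound is the tangent plane of $R$ itself. The genie-aided rate never appears, and steps 1–4 are replaced by the identity (3) and the two inequalities (4) and (5).

For Theorem B, one application of the intermediate value theorem replaces both parameter computations.

Several ingredients are borrowed. Our variables $S_i$ are the genie signals of [1–5], up to normalization. Properties (b) and (d) below correspond to the "smart" and "useful" conditions of [1, 4]. The cancellation between the two users goes back to El Gamal and Costa [10]. Measuring a code against a fixed reference law is a standard device [11].

### Standard facts and conventions

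We use only textbook facts [11, 12]: achievability of $R(Q)$, Fano's inequality, basic properties of differential entropy $h$, data processing, and the identity

$$D(P_{UV}\,\|\,\mu\times\nu)=D(P_U\|\mu)+D(P_V\|\nu)+I(U;V).\tag{2}$$

Data processing is used in two forms. Applying the same random map to two laws cannot increase their relative entropy. Also, $I(U;W)\le I(U;V)$ for a Markov chain $U\to V\to W$.

From now on, random variables are blocks of length $n$, and matrices act on each time slot separately. The inputs $X_1,X_2$ are the independent codewords of a code. By Fano's inequality, a converse only needs to bound

$$J=\tfrac1n\big[I(X_1;Y_1)+I(X_2;Y_2)\big].$$

Subtracting the means of the inputs preserves $J$ and does not increase power, so we assume $\mathbb EX_i=0$. The time-averaged input covariances form a pair $Q\in\mathcal Q$.

## 2. Proof of Theorem A

We prove a slightly more general statement, which will also cover the SIMO channel. Call $Q^*\in\mathcal Q$ *stationary* if the directional derivative $R'(Q^*)[Q-Q^*]$ is nonpositive for every $Q\in\mathcal Q$. Since $\mathcal Q$ is convex, every local maximizer is stationary.

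**Proposition.** *Let $Q^*$ be stationary. Suppose there are matrices $B_i,C_i$ such that, for $i=1,2$,*

$$B_iB_i^\top+C_jC_j^\top\preceq I,\qquad H_{ji}=C_iL_iH_{ii},\qquad\text{where } L_i=B_i^\top(N_i^*)^{-1}.$$

*Then $C_{\rm sum}=R(Q^*)$.*

Theorem A follows by cancelling the invertible factor $Q_i^*$ in its hypothesis and taking $B_i=A_i\Sigma_i^{-1/2}$ and $C_i=\Sigma_i^{1/2}$.

*Proof.* We must show that $J\le R(Q^*)$. Consider two experiments with the same noise law. In the first, the inputs come from the code. In the second, the *reference*, they are independent, with $X_i$ i.i.d. $\mathcal N(0,Q_i^*)$ in time. For any function $U$ of the inputs and noises, put

$$\Delta(U)=D\big(\text{law of $U$ under the code}\ \big\|\ \text{law of $U$ under the reference}\big).$$

Expectations, entropies and mutual informations always refer to the code.

**Step 1: an identity.** Let $p^*$ be the reference density of $Y_i$, which is i.i.d. $\mathcal N(0,K_i(Q^*))$. Under the code, $Y_i$ has mean zero and time-averaged covariance $K_i(Q)$. Therefore

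$$\frac{h(Y_i)+\Delta(Y_i)}n=-\frac{\mathbb E\log p^*(Y_i)}n=\tfrac12\log\det\big(2\pi eK_i(Q^*)\big)+\tfrac12\operatorname{tr}\Big[K_i(Q^*)^{-1}\big(K_i(Q)-K_i(Q^*)\big)\Big].$$

Since $K_i$ is affine, the last term is the derivative of $\frac12\log\det K_i$ at $Q^*$ in the direction $Q-Q^*$. The same computation applies to $T_i$, with $N_i$ in place of $K_i$. As $I(X_i;Y_i)=h(Y_i)-h(T_i)$, we obtain

$$J=R(Q^*)+R'(Q^*)[Q-Q^*]-\frac1n\sum_i\big[\Delta(Y_i)-\Delta(T_i)\big].\tag{3}$$

The derivative is nonpositive. It remains to show that the sum is nonnegative.

**Step 2: splitting the noise.** Nothing in (3) depends on the correlation between $Z_1$ and $Z_2$. We may therefore realize the noises as

$$Z_i=B_iW_i+C_jW_j+V_i,\qquad W_i\sim\mathcal N(0,I),\qquad V_i\sim\mathcal N\big(0,\,I-B_iB_i^\top-C_jC_j^\top\big),$$

where $W_1,W_2,V_1,V_2$ are i.i.d. in time and independent of each other and of the inputs. Define

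$$S_i=L_iH_{ii}X_i+W_i,\qquad E_i=W_i-L_iT_i .$$

These variables have four properties.

- **(a)** $S_i=L_iY_i+E_i$, so $S_i$ is a function of $(Y_i,E_i)$.
- **(b)** Under the reference, $E_i$ is independent of $(X_i,T_i)$, and hence of $Y_i$. Indeed, all variables are jointly Gaussian and i.i.d. in time, $E_i$ does not involve $X_i$, and in each slot $\operatorname{Cov}(E_i,T_i)=B_i^\top-L_iN_i^*=0$.
- **(c)** Under the code, $X_i$ is independent of $(T_i,E_i)$. So $E_i\to T_i\to Y_i$ is a Markov chain, and $I(Y_i;E_i)\le I(T_i;E_i)$.
- **(d)** $T_i=C_jS_j+B_iW_i+V_i$, because $H_{ij}=C_jL_jH_{jj}$. So, in both experiments, $(T_i,E_i)$ is the same function of $S_j$ and of the noise $(W_i,V_i)$, which is independent of $S_j$.

**Step 3: data processing.** We have

$$\Delta(S_i)\le\Delta(Y_i,E_i)=\Delta(Y_i)+\Delta(E_i)+I(Y_i;E_i),\tag{4}$$

$$\Delta(S_j)\ge\Delta(T_i,E_i)=\Delta(T_i)+\Delta(E_i)+I(T_i;E_i).\tag{5}$$

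The inequalities are data processing, by (a) and (d) respectively. The equalities are (2), by (b).

Each of $S_i,Y_i,T_i$ is a finite-power signal plus independent standard Gaussian noise, so its $\Delta$ is finite. By (5) and (c), the other terms are finite too. Subtracting (5) from (4) and using (c) gives

$$\Delta(Y_i)-\Delta(T_i)\ \ge\ \Delta(S_i)-\Delta(S_j).$$

The right sides for $i=1,2$ add up to zero. Hence (3) gives $J\le R(Q^*)$. ∎

This completes the proof of Theorem A.

## 3. Proof of Theorem B

**Lemma.** *Let $u\ne0$ and $g$ be vectors with $|u-tg|\ge|g|$ for all $t\in[-1,1]$. Then there is $t\in[-1,1]$ such that $a=u-tg$ and $\lambda=|u|^2/(1+t^2)$ satisfy*

$$a^\top u=\lambda,\qquad aa^\top+gg^\top\preceq\lambda I.\tag{6}$$

*Proof.* Suppose first that the hypothesis is strict for all $t\in[-1,1]$. For each $t$, put $a=u-tg$ and $v=g-ta$. The pair $(u,v)=(a+tg,\ g-ta)$ is a scaled rotation of $(a,g)$, so

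$$(1+t^2)a=u-tv,\qquad(1+t^2)g=tu+v,\qquad(1+t^2)(aa^\top+gg^\top)=uu^\top+vv^\top .$$

At $t=\pm1$ we have $u^\top v=\mp(|a|^2-|g|^2)$, and these two values have opposite signs. Choose $t\in(-1,1)$ with $u^\top v=0$. The first identity gives $a^\top u=\lambda$. The first two give

$$(1-t^2)\big(|u|^2-|v|^2\big)=(1+t^2)^2\big(|a|^2-|g|^2\big)>0 .$$

Thus $v$ is orthogonal to $u$ and shorter than $u$. Hence $uu^\top+vv^\top\preceq|u|^2I$, and the third identity gives (6).

In general, the hypothesis is strict for $(u,sg)$ when $0<s<1$. Let $s\to1$ along a sequence for which $t$ converges. ∎

**The threshold.** Put $u=(I+Pgg^\top)^{-1}d$. Its component along $c$ is $\cos\theta/(1+\gamma^2P)$, and its component orthogonal to $c$ has length $\sin\theta$. Therefore

$$\min_{|t|\le1}|u-tg|^2=\sin^2\theta+\Big(\frac{\cos\theta}{1+\gamma^2P}-|\gamma|\Big)_+^2 .$$

So condition (1) is exactly the hypothesis of the Lemma. Fix the resulting $t,a,\lambda$.

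**Achievability.** The claimed capacity is $\log(1+Pd^\top u)$. With $p=Pg^\top u$, the definition of $u$ gives

$$d=u+pg,\qquad Pd^\top u=P|u|^2+p^2.\tag{7}$$

Transmit or receive beamforming along $u$ gives each user the signal-to-interference-plus-noise ratio

$$\frac{P(d^\top u)^2}{|u|^2+P(g^\top u)^2}=Pd^\top u .$$

This achieves the claimed sum rate in both channels.

**SIMO converse.** Here $\mathcal Q=[0,P]^2$, and we take $Q^*=(P,P)$. The function $R$ is symmetric, and

$$R(q,q)=\log\big(1+d^\top(q^{-1}I+gg^\top)^{-1}d\big)$$

is nondecreasing in $q>0$. So the two partial derivatives at $Q^*$ are equal and nonnegative, and $Q^*$ is stationary.

Take $B_i=a/\sqrt\lambda$ and $C_i=g/\sqrt\lambda$. By (6),

$$B_iB_i^\top+C_jC_j^\top\preceq I,\qquad C_iL_id=g\,a^\top u/\lambda=g .$$

The Proposition gives $C_{\rm sum}=R(P,P)=\log(1+Pd^\top u)$.

**MISO converse.** Let $W_1,W_2$ be independent white Gaussian noises of variance $\sigma^2=1/(1+t^2)$, independent of the inputs. Realize $Z_i=tW_i+W_j$, and put $S_i=g^\top X_i+W_i$. Then $Y_i=d^\top X_i+tW_i+S_j$, so

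$$h(Y_i,S_i\mid X_i)=h(W_i)+h(S_j).$$

As in [1], we subtract a multiple of $S_i$ from $Y_i$. Since $d=a+(t+p)g$,

$$U_i:=Y_i-(t+p)S_i=a^\top X_i+g^\top X_j-pW_i+W_j .$$

We have $h(Y_i,S_i)=h(U_i,S_i)\le h(U_i)+h(S_i)$, and so

$$I(X_i;Y_i)\le I(X_i;Y_i,S_i)\le h(U_i)-h(W_i)+h(S_i)-h(S_j).\tag{8}$$

By (6), (7) and $\lambda=\sigma^2|u|^2$, the average power of $U_1$ and $U_2$ is

$$\tfrac12\sum_i\operatorname{tr}\big[(aa^\top+gg^\top)Q_i\big]+(1+p^2)\sigma^2\ \le\ \lambda P+(1+p^2)\sigma^2\ =\ \sigma^2(1+Pd^\top u).$$

White Gaussian vectors maximize entropy at a given total power, so

$$h(U_1)+h(U_2)\le n\log\big(2\pi e\sigma^2(1+Pd^\top u)\big).$$

Sum (8) over $i$. The terms $h(S_i)$ cancel, and $h(W_1)+h(W_2)=n\log(2\pi e\sigma^2)$. Hence $J\le\log(1+Pd^\top u)$. ∎

The two channels share a threshold because both converses rest on (6). In the SIMO channel, (6) allows the receiver noise to be split. In the MISO channel, it bounds the power a transmitter can send along $a$ and $g$.

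## 4. A remark on singular covariances

This section is not needed for Theorems A and B. It shows that one more estimate gives the extension of Shang and Poor [7, Theorem 2].

In the Proposition, assume also that $B_iB_i^\top\prec I$, and relax the factorization of $H_{ji}$ to

$$H_{ji}=C_i(L_iH_{ii}+F_i),\qquad F_iQ_i^*=0 .$$

The reference density $p^*$ of $E_i$ has per-slot covariance $\Gamma_i=I-B_i^\top(N_i^*)^{-1}B_i\succ0$. Put $O_i=\frac12F_i^\top\Gamma_i^{-1}F_i$ and $\tilde E_i=E_i+F_iX_i$, and redefine $S_i=L_iY_i+\tilde E_i$.

Property (d), and hence (5), still holds. Under the reference $\tilde E_i=E_i$, so (4) holds with $\tilde E_i$ in place of $E_i$. Since $h(\tilde E_i\mid Y_i)\ge h(\tilde E_i\mid X_i,Y_i)=h(E_i\mid T_i)$,

$$\begin{aligned}\Delta(\tilde E_i)+I(Y_i;\tilde E_i)&=-\mathbb E\log p^*(\tilde E_i)-h(\tilde E_i\mid Y_i)\\&\le-\mathbb E\log p^*(E_i)+n\operatorname{tr}(O_iQ_i)-h(E_i\mid T_i)\\&=\Delta(E_i)+I(T_i;E_i)+n\operatorname{tr}(O_iQ_i).\end{aligned}$$

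Using this in place of (c) gives

$$J\le R(Q^*)+R'(Q^*)[Q-Q^*]+\sum_i\operatorname{tr}(O_iQ_i).$$

Suppose that $\nabla_{Q_i}R(Q^*)=\nu_iI-M_i$, where $\nu_i\ge0$, $\nu_i(\operatorname{tr}Q_i^*-P_i)=0$, $\operatorname{tr}(M_iQ_i^*)=0$ and $M_i\succeq O_i$. Then

$$J-R(Q^*)\le\sum_i\Big[\nu_i(\operatorname{tr}Q_i-P_i)-\operatorname{tr}\big((M_i-O_i)Q_i\big)\Big]\le0 .$$

With $B_i=A_i\Sigma_i^{-1/2}$ and $C_i=\Sigma_i^{1/2}$, this is the criterion of [7].

## References

1. V. S. Annapureddy and V. V. Veeravalli, "Sum capacity of MIMO interference channels in the low interference regime," arXiv:0909.2074 (2009). Theorem numbers refer to this version.
2. X. Shang, G. Kramer and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," *IEEE Trans. Inf. Theory* 55 (2009); arXiv:0712.1987.
3. A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory* 55 (2009).
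4. V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory* 55 (2009); arXiv:0802.3495.
5. R. H. Etkin, D. N. C. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory* 54 (2008).
6. X. Shang, B. Chen, G. Kramer and H. V. Poor, "On the capacity of MIMO interference channels," *Proc. 46th Allerton Conference* (2008); arXiv:0807.1543.
7. X. Shang and H. V. Poor, "Noisy-interference sum-rate capacity for vector Gaussian interference channels," arXiv:1108.0870 (2011).
8. X. Qu, L. Fan, J. Chen, J. Wang and Z. Dong, "Local stability of treating interference as noise: An explicit sum-capacity guarantee," arXiv:2611.35489 (2026).
9. S. N. Diggavi and T. M. Cover, "The worst additive noise under a covariance constraint," *IEEE Trans. Inf. Theory* 47 (2001).
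10. A. El Gamal and M. H. M. Costa, "The capacity region of a class of deterministic interference channels," *IEEE Trans. Inf. Theory* 28 (1982).
11. Y. Polyanskiy and Y. Wu, *Information Theory: From Coding to Learning*, Cambridge University Press, 2025.
12. A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
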